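\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BP}{\textsc{BestPair}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\opt}{opt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{reminder}[1]
 {\par\medskip\noindent\textbf{Reminder of #1.}\ \itshape}{\par\smallskip}

\title{Curvature, Not Dimension:\\
{\normalsize Which Proximity Problems Are Barely Subquadratic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many geometric problems ask for the pair $(x,y)$, among $n$ given objects, that
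minimizes a fixed function $f(x,y)$. For objects with $d$ real parameters, the
general algorithms take $n^{2-1/\Theta(d)}$ time. For Euclidean furthest pair, an
exponent tending to $2$ is unavoidable under the Orthogonal Vectors Conjecture
(OVC). For $\ell_1$ furthest pair, the exponent is $1$ in every dimension.
Williams (SODA 2018) asked what separates these two kinds of problem.

We determine, for all continuous semialgebraic $f$, when the exponent must tend to
$2$. The deciding quantity is the \emph{curvature rank} $r$ of $f$: the rank of its
mixed second derivative along its level sets.
\begin{itemize}
\item The best pair can be found in $O(n^{2-1/(r+1)+\eps})$ expected time. The
exponent depends on neither the dimension nor the degree of $f$.
\item The problem is at least as hard as minimum inner product in $r$ dimensions.
\end{itemize}
Under OVC, a computable family of such problems therefore has a common subquadratic
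exponent if and only if its ranks are bounded. This classifies furthest pair and
bichromatic closest pair over all semialgebraic norms. It also gives an
$O(n^{5/3+\eps})$-time algorithm for closest pair and collision detection among
compact semialgebraic sets of any constant complexity in $\R^3$.
\end{abstract}

\section{Introduction}

Closest pair, furthest pair, incidence detection, collision detection and shape
matching are all instances of one problem. Fix a function
$f:\R^a\times\R^b\to\R$. In $\BP(f)$ we are given red points $A\subset\R^a$ and
blue points $B\subset\R^b$, with $|A|+|B|=n$, and must find a pair in $A\times B$
that minimizes $f$. Throughout the paper, $f$ is continuous and
\emph{semialgebraic}: its graph is a Boolean combination of polynomial
inequalities, here with rational coefficients.\footnote{Running times are for the
real RAM, and hidden constants depend on $f$ and $\eps$. The algorithm inspects its
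input only through the signs of fixed integer polynomials in $O(1)$ coordinates. On
$L$-bit rational inputs, its bit complexity is larger by a factor
$\poly(L,\log n)$.}

Every such problem has a subquadratic algorithm, by methods that go back to Yao and
Yao~\cite{YY}. For $a=b=d$, semialgebraic range searching gives time
$O(n^{2-2/(d+1)+\eps})$~\cite{AMS,AAEZ,AAEKS}. Williams~\cite{W} called such
bounds \emph{barely subquadratic}. He contrasted them with the nearly-linear bounds
known in every fixed dimension for $\ell_1$ and $\ell_\infty$~\cite{GBT}, and asked
why a problem belongs to one group and not the other.

For a few problems the slow bound has been explained by the following conjecture,
which we assume for randomized algorithms.\footnote{The lower bounds cited below
are often stated under the Strong Exponential Time Hypothesis. Refutations of that
hypothesis were recently announced~\cite{Claude,OpenAI}. They do not refute OVC, and
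we use only OVC.}

\medskip\noindent
\textbf{Orthogonal Vectors Conjecture (OVC).} \emph{For each $\delta>0$ there is a
$c$ such that no $O(n^{2-\delta})$-time algorithm detects an orthogonal pair among
$n$ vectors in $\{0,1\}^{c\log n}$.}
\medskip

Under OVC, Williams proved that Euclidean furthest pair, Euclidean bichromatic
closest pair and Hopcroft's problem need $n^{2-o(1)}$ time in $\poly(\log\log n)$
dimensions. Chen~\cite{Chen} lowered the dimension to $2^{O(\log^*n)}$, and Saha,
Xu and Ye~\cite{SXY} lowered it to $\omega(1)$. These results concern particular
problems, and they do not tell us what to expect of a new one. For example, the
general bound for collision detection among ellipsoids in $\R^3$ is
$n^{9/5+\eps}$, and it approaches $n^2$ as the solids get more complicated. Is that
loss necessary?

{\bf Which property of $f$ forces the exponent towards $2$?} We show that it is a
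single local invariant, which can be computed by differentiating $f$ twice.

\subsection{The Curvature Rank of a Proximity Problem}

Write $f_x$ and $f_y$ for the gradients of $f$ in its two arguments, and $f_{xy}$
for the bilinear form with matrix $(\partial^2f/\partial x_i\partial y_j)$. Call a
point $(x,y)$ \emph{regular} if $f$ is analytic near it and both $f_x$ and $f_y$
are nonzero there. The \emph{rank} at a regular point is the rank of $f_{xy}$
restricted to
\[
\{u\in\R^a: f_x\cdot u=0\}\times\{v\in\R^b: f_y\cdot v=0\}.
\]
The \emph{curvature rank} $r(f)$ is the largest rank at a regular point, or $0$ if
there is no regular point. Creases and corners of $f$ play no part in this
definition. The restricted form is the rotational curvature studied in harmonic
analysis~\cite{PS}.

Our main result is an algorithm whose exponent depends on $r(f)$ alone.

\begin{theorem}[Algorithm for Bounded Rank]\label{thm:alg}
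Let $r=r(f)$. For every $\eps>0$, $\BP(f)$ can be solved exactly in
$O(n^{2-1/(r+1)+\eps})$ expected time.
\end{theorem}

In the other direction, one point of rank $r$ is enough to encode an
$r$-dimensional inner product. In \emph{Weighted Min-IP} in dimension $r$, we are
given red pairs $(p,u)$ and blue pairs $(q,v)$ from $\Z^r\times\Z$, and must
minimize $u+v+\ip pq$. Euclidean furthest pair and bichromatic closest pair in
$\Z^r$ are special cases.

\begin{theorem}[Hardness of Rank $r$]\label{thm:hard}
Weighted Min-IP in dimension $r(f)$, on $n$ points with $L$-bit entries, reduces in
$n\cdot\poly(L)$ time to $\BP(f)$ on $n$ points with $O(L)$-bit rational
coordinates.
\end{theorem}

Let $f_1,f_2,\ldots$ be a \emph{computable family}, meaning that a formula for the
graph of $f_k$ can be computed from $k$. Call the family \emph{uniformly
subquadratic} if one algorithm solves every $\BP(f_k)$ on $L$-bit inputs in time
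$g(k)\,n^{2-\delta}L^{g(k)}$, for some $\delta>0$ and some computable $g$.

\begin{corollary}[Dichotomy]\label{cor:dich}
Under OVC, a computable family is uniformly subquadratic if and only if
$\sup_k r(f_k)<\infty$.
\end{corollary}

The table lists some examples, where $d$ is the number of parameters of one object.
For a norm, the problem is either furthest pair or bichromatic closest pair.

\begin{center}
\begin{tabular}{l|c|c|c}
{\bf Distance} & $d$ & {\bf Rank} & {\bf Exponent in Theorem~\ref{thm:alg}}\\\hline
$\ell_1$, $\ell_\infty$, any polyhedral norm & any & $0$ & $1$\\
Sup norm of polynomials on $[0,1]$ & any & $\le1$ & $3/2$\\
Distance between solids in $\R^3$ & any & $\le2$ & $5/3$\\
Spectral norm of $k\times k$ matrices & $k^2$ & $\le2k-2$ & $2-1/(2k-1)$\\
$\ell_p$, for rational $1<p<\infty$ & $d$ & $d-1$ & $2-1/d$
\end{tabular}
\end{center}

\paragraph{Norms.} For a norm, the rank is the number of directions in which the
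unit sphere is curved. This is the property that separates $\ell_2$ from $\ell_1$
and $\ell_\infty$.

\begin{theorem}[All Semialgebraic Norms]\label{thm:norms}
Let $N$ be a semialgebraic norm, and let $r$ be the largest rank of its Hessian.
Furthest pair and bichromatic closest pair under $N$ can be solved in
$O(n^{2-1/(r+1)+\eps})$ expected time, and Weighted Min-IP in dimension $r$ reduces
to each of them. If $N(z)=\max_{\xi\in\Xi}\ip\xi z$ for a compact semialgebraic set
$\Xi$, then $r\le\dim\Xi$.
\end{theorem}

\paragraph{Shapes.} A \emph{shape} is a nonempty compact subset of $\R^m$ described
by a constant number of real polynomials of constant degree. These constants are
arbitrary, so a shape may have any number of parameters.

\begin{theorem}[Closest Shapes]\label{thm:shapes}
Among $n$ red and blue shapes in $\R^m$, a red-blue pair at minimum Euclidean
distance can be found in $O(n^{2-1/m+\eps})$ expected time. In particular, red-blue
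intersections can be detected in this time.
\end{theorem}

More generally, the rank stays bounded whenever the two objects interact through a
bounded number of shared variables.

\begin{theorem}[Min-Max Definitions]\label{thm:minmax}
Let $\alpha$ and $\Gamma$ be continuous semialgebraic functions, where $\alpha$
takes values in $\R^j$. Let
\[
f(x,y)=\opt_{w_1\in[0,1]}\cdots\opt_{w_\ell\in[0,1]}\Gamma(\alpha(x,w),y,w),
\]
where each $\opt$ is $\min$ or $\max$. Then $r(f)\le2^\ell(j+4)-4$.
\end{theorem}

\begin{corollary}[Shape Matching]\label{cor:match}
For every $m$ there is a $\delta_m>0$ with the following property. Among $n$ red
and blue shapes in the unit ball of $\R^m$, the red-blue pair with least Hausdorff
distance under rigid motions can be found in $O(n^{2-\delta_m})$ expected time.
\end{corollary}

\paragraph{An unconditional dichotomy.} The rank also controls how dense the graph
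$\{(x,y)\in A\times B:f(x,y)<t\}$ can be without containing a large complete
bipartite graph. We call this a \emph{threshold graph} of $f$. The general bounds
of Fox, Pach, Sheffer, Suk and Zahl~\cite{FPSSZ} depend on $a$ and $b$.

\begin{corollary}\label{cor:zar}
Let $r=r(f)\ge1$. For fixed $u$, every $K_{u,u}$-free threshold graph of $f$ on $n$
vertices has $O(n^{2-1/(r+1)+\eps})$ edges. For some $u$, there are arbitrarily
large such graphs with $n^{2-O(1/\sqrt r)}$ edges.
\end{corollary}

\paragraph{Earlier work and limitations.} Exponents that do not depend on the
number of parameters were known in special settings. These include points against
semialgebraic ranges~\cite{AMS}, arcs in the plane~\cite{CCZ}, and flat objects in
$\R^3$~\cite{AAEKS}. We know of no earlier bound of this kind for general solids in
$\R^3$, and of no general criterion.

The idea closest to ours is due to Ellenberg, Solymosi and Zahl~\cite{ESZ} and
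Sharir and Zahl~\cite{SZ}. They lift a plane curve to $\R^3$ by recording its
slope, so that tangencies become intersections. We construct such a lift for an
arbitrary $f$, and apply Guth's polynomial partitioning theorem~\cite{Guth} to it.
The lower bound in Corollary~\ref{cor:dich} rests on~\cite{SXY}.

Theorem~\ref{thm:alg} does not give the optimal exponent for each $f$. When the
rank is close to the dimension, as for $\ell_2$, the classical algorithms are
faster. Our results also leave open Williams's question about \emph{uncolored}
Euclidean closest pair in $\omega(\log n)$ dimensions.

\section{An Algorithm for Bounded Rank}

We first describe the plan. To find the pairs with $f(x,y)<t$, we study the level
set $f=t$. Most of it is a union of product sets, and these form a family with at
most $2r+1$ parameters, however large $a$ and $b$ are. Each input point belongs to
a subfamily with only $r$ parameters. Polynomial partitioning cuts the parameter
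space into about $D^{2r+1}$ cells, each relevant to about $n/D^{r+1}$ points, and
we recurse on the cells. This yields the exponent $(2r+1)/(r+1)$.

The pairs that share no cell fall into blocks on which $f-t$ does not change sign.
The number of blocks depends heavily on $a$ and $b$. We never recurse on a block,
so this number affects only the hidden constant.

\paragraph{Tools.} A semialgebraic set has \emph{complexity} at most $\kappa$ if it
is described by at most $\kappa$ real polynomials of degree at most $\kappa$.
\emph{Bounded} means bounded in terms of $f$ and the other fixed constants,
independently of $t$ and of the input. We use the following standard
facts~\cite{BCR,BPR}.
\begin{itemize}
\item[(F1)] A fixed first-order formula, applied to sets of bounded complexity,
defines a set of bounded complexity. Its quantifiers can be eliminated, and
witnesses for an existential quantifier can be chosen by a semialgebraic function.

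\item[(F2)] Given boundedly many sets and functions of bounded complexity, there is
a partition of the ambient space into boundedly many \emph{cells} of bounded
complexity. Each cell is an analytic manifold, semialgebraically homeomorphic to an
open cube. Each given set is a union of cells, and each given function is analytic
on the cells of its domain. In particular, a set of dimension at most $m\ge1$
injects into $\R^m$ by a map of bounded complexity. A subset of $\R^m$ of dimension
less than $m$ lies in the zero set of a nonzero polynomial of bounded degree.

\item[(F3)] If all nonempty fibers of a semialgebraic map have dimension at least
(at most) $e$, then its domain has dimension at least (at most) $e$ plus that of
its image. The critical values of a smooth semialgebraic map into $\R^m$ have
dimension less than $m$. A connected open set stays connected when a semialgebraic
set of codimension at least $2$ is removed.
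\end{itemize}
We also use Guth's theorem~\cite{Guth}, in the form for semialgebraic sets
given in~\cite{AAEZ}.
\begin{itemize}
\item[(F4)] Take $n$ subsets of $\R^m$ of complexity at most $\kappa$ and dimension
at most $m-h$, and any integer $D\ge1$. There is a nonzero polynomial of degree at
most $D$ whose zero set has at most $cD^m$ complementary components, each meeting
at most $cn/D^h$ of the sets. The constant $c$ depends only on $m$ and $\kappa$.
\end{itemize}
All constants in (F1)--(F4) are effective.

Call $(A,B)$ \emph{generic} if the coordinates of its points are algebraically
independent over $\Q$. We work with generic inputs until the last step of the
proof.

\begin{lemma}\label{lem:gen}
If $(A,B)$ is generic, then a subset of $\R^a$ of bounded complexity and dimension
less than $a$ contains boundedly many points of $A$. The same holds for $B$.
\end{lemma}

\begin{proof}
The set lies in the zero set of a nonzero real polynomial of bounded degree
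$\Delta$. Let $M$ be the number of monomials of degree at most $\Delta$, and
evaluate them at $M$ points of $A$. The determinant of this matrix is a nonzero
integer polynomial in the coordinates of the points, so it does not vanish. Hence
no nonzero polynomial of degree at most $\Delta$ vanishes at all $M$ points.
\end{proof}

The next lemma is the only place where the algorithm uses the rank. Fix $r=r(f)$.

\begin{lemma}[Structure of a Level Set]\label{lem:level}
There is a finite set $T_f\subset\R$ such that, for each $t\notin T_f$,
\[
\{f=t\}\ \subseteq\ E\cup(X_1\times\R^b)\cup(\R^a\times Y_1)\cup Z_0\cup\dots\cup Z_r,
\]
where $\dim E\le a+b-2$, $\dim X_1<a$ and $\dim Y_1<b$. Moreover, there are maps
$\pi_s:Z_s\to\R^{2s+1}$ such that every fiber of $\pi_s$ projects to a set of
dimension at most $a-s-1$ in $\R^a$, and at most $b-s-1$ in $\R^b$. All these sets
and maps have bounded complexity.
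\end{lemma}

\begin{proof}
\emph{Step 1: the pieces.} Let $U$ be a dense open semialgebraic set on which $f$
is analytic. Let $T_f$ consist of the critical values of $f|_U$ and the values $t$
for which $\{f=t\}\setminus U$ has dimension $a+b-1$. This set is finite by (F3).

For $t\notin T_f$, the set $Z=U\cap\{f=t\}$ is empty or an analytic hypersurface.
Divide it into the set where $f_y=0$, the set where $f_x=0$, and the sets of
regular points of rank $s$, for $0\le s\le r$. Replace each of these by its
interior relative to $Z$. The points lost, together with $\{f=t\}\setminus U$, form
the set $E$.

On the piece where $f_y=0$, every tangent vector $(u,v)$ satisfies $f_x\cdot u=0$.
So the projection to $\R^a$ is critical everywhere, and its image $X_1$ has
dimension less than $a$. Define $Y_1$ symmetrically. Let $Z_s$ be the piece of
rank $s$.

\emph{Step 2: $Z_s$ is locally a union of products.} Let $\theta$ be the
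restriction of the $1$-form $\sum_i f_{x_i}\,dx_i$ to $Z_s$. Tangent vectors
satisfy $f_x\cdot u+f_y\cdot v=0$. So $\theta$ is nowhere zero, and
\[
\ker\theta=f_x^\perp\times f_y^\perp,\qquad
d\theta\big((u,v),(u',v')\big)=f_{xy}(u',v)-f_{xy}(u,v').
\]
Let $K'$ and $K''$ be the left and right kernels of $f_{xy}$ on
$f_x^\perp\times f_y^\perp$. They have dimensions $a-1-s$ and $b-1-s$, and
$K=K'\times K''$ is the kernel of $d\theta$ restricted to $\ker\theta$.

The distribution $K$ is the classical Cauchy characteristic of $\theta$. We recall
why it is integrable. By Cartan's formula, a vector field $\xi$ lies in $K$ exactly
when $\theta(\xi)=0$ and the Lie derivative $\mathcal L_\xi\theta$ is a function
multiple of $\theta$. If $\xi$ and $\eta$ lie in $K$, then
$\theta([\xi,\eta])=-d\theta(\xi,\eta)=0$. Also
$\mathcal L_{[\xi,\eta]}\theta=[\mathcal L_\xi,\mathcal L_\eta]\theta$ is a
multiple of $\theta$. So $[\xi,\eta]$ lies in $K$.

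By Frobenius's theorem, each point of $Z_s$ lies on an analytic submanifold
$\Lambda\subseteq Z_s$ whose tangent spaces are given by $K$. The projections of
$\Lambda$ to $\R^a$ and $\R^b$ have constant ranks $a-1-s$ and $b-1-s$. Locally,
their images are analytic manifolds $\Lambda'$ and $\Lambda''$ of these dimensions.
Since $\Lambda\subseteq\Lambda'\times\Lambda''$ and the dimensions agree, we can
shrink all three so that $\Lambda=\Lambda'\times\Lambda''$ with both factors
connected.

\emph{Step 3: the factors are semialgebraic locally.} For $z=(x,y)\in Z_s$, define
\[
F(z)=\{x':(x',y)\in Z_s,\ f_y(x',y)\text{ is parallel to }f_y(x,y)\}.
\]
This set has bounded complexity. It is a fiber of the map that sends $x'$ to the
line spanned by $f_y(x',y)$, defined on the hypersurface $\{x':(x',y)\in Z_s\}$.
The derivative of that map kills $u\in f_x^\perp$ exactly when $f_{xy}(u,\cdot)$ is
a multiple of $f_y$, that is, when $u\in K'$. So the map has constant rank, and
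$F(z)$ is a manifold of dimension $e:=a-1-s$.

Suppose $z\in\Lambda'\times\Lambda''$. The map is constant on $\Lambda'$, which is
connected and tangent to $K'$. Thus $\Lambda'\subseteq F(z)$. Both have dimension
$e$, so $\Lambda'$ is a neighborhood of $x$ in $F(z)$.

\emph{Step 4: naming the products.} By (F2), there is a bounded $\Delta$ with the
following property. For every $z$ and every choice of $e+1$ coordinates, some
nonzero polynomial of degree at most $\Delta$ in those coordinates vanishes on
$F(z)$. Let $I(z)$ be the space of polynomials of degree at most $\Delta$ that
vanish on a neighborhood of $x$ in $F(z)$. The common zero set of $I(z)$ contains
$x$. It has dimension at most $e$, because its projection to any $e+1$ coordinates
has empty interior. Define $J(z)$ in the same way with the roles of $x$ and $y$
exchanged.

Encode each subspace by its orthogonal projection matrix. Then
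$z\mapsto(I(z),J(z))$ has bounded complexity by (F1), and we have just shown that
its fibers have projections of the required dimensions.

This map is constant on each $\Lambda=\Lambda'\times\Lambda''$. Indeed, by Step 3
and analytic continuation, $I(z)$ consists of the polynomials of degree at most
$\Delta$ that vanish on all of $\Lambda'$, and likewise for $J(z)$. So every
nonempty fiber has dimension at least $a+b-2-2s$. By (F3), the image has dimension
at most
\[
(a+b-1)-(a+b-2-2s)=2s+1.
\]
Composing with an injection of the image into $\R^{2s+1}$ gives $\pi_s$.
\end{proof}

From now on, fix a rational $\sigma$ with $2-\frac1{r+1}<\sigma\le2$. Given
$t\notin T_f$ and $s\le r$, define the \emph{lifts}
\[
L_x=\{\pi_s(x,y):(x,y)\in Z_s\}\ \text{ for }x\in\R^a,\qquad
L_y=\{\pi_s(x,y):(x,y)\in Z_s\}\ \text{ for }y\in\R^b.
\]
For $C\subseteq\R^{2s+1}$, let $n_C$ be the number of input points, red or blue,
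whose lift meets $C$.

\begin{lemma}[Partitioning the Lifts]\label{lem:part}
For all $m\le2s+1$, $\kappa_0$ and $\gamma>0$, there is a $\kappa$, independent of
$t$, such that the following holds. Let $V\subseteq\R^{2s+1}$ have dimension at
most $m$ and complexity at most $\kappa_0$, and let $(A,B)$ be generic with
$n\ge\kappa$. Then $V$ has a partition into at most $\kappa$ sets $C$ of complexity
at most $\kappa$, with $\sum_C(n_C/n)^\sigma\le\gamma$.
\end{lemma}

\begin{proof}
Put $h=s+1$, and note that $h\sigma>2s+1\ge m$. Call a point $q$ \emph{bad} if
$L_q\cap V$ is nonempty and has dimension greater than $m-h$.

By Lemma~\ref{lem:level}, for each $w$ the set $\{x:w\in L_x\}$ has dimension at
most $a-h$. So $\{(x,w):w\in L_x\cap V\}$ has dimension at most $m+a-h$. By (F3),
the bad points of $\R^a$ form a set of dimension less than $a$. The same holds in
$\R^b$. By Lemma~\ref{lem:gen}, at most $c_1=c_1(f,\kappa_0)$ input points are bad.
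That lemma also shows that each $w$ lies in boundedly many lifts of input points,
so no nonempty set $L_q\cap V$ is repeated more than boundedly often.

We use induction on $m$. If $m<h$, then $n_V\le c_1$, and the trivial partition
works for large $n$.

Otherwise, inject $V$ into $\R^m$. Apply (F4) to the images of the sets
$L_q\cap V$ for the input points $q$ that are not bad, and pull the components back
to $V$. We obtain at most $c_2D^m$ sets $C$, each with $n_C\le c_2n/D^h+c_1$, where
$c_2$ does not depend on $D$. Choose $D$ so that
\[
c_2D^m\,(2c_2/D^h)^\sigma\le\gamma/2,
\]
which is possible because $h\sigma>m$. For large $n$, these sets contribute at most
$\gamma/2$ to the sum. The rest of $V$ is the preimage of the zero set of the
polynomial. It has bounded complexity and dimension at most $m-1$, so we partition
it by induction with $\gamma/2$ in place of $\gamma$.
\end{proof}

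Call a product set $P\times Q\subseteq\R^a\times\R^b$ \emph{decided} if $f\le t$ on
all of it or $f\ge t$ on all of it. A \emph{$\kappa$-splitter} consists of
exceptional sets $X_0\subset\R^a$ and $Y_0\subset\R^b$ with empty interior, and at
most $\kappa$ products $P_i\times Q_i$ that cover
$(\R^a\setminus X_0)\times(\R^b\setminus Y_0)$. All these sets must have complexity
at most $\kappa$. The \emph{load} of the splitter on $(A,B)$ is
\[
\sum_{i:\ P_i\times Q_i\text{ undecided}}(n_i/n)^\sigma,\qquad
\text{where } n_i=|A\cap P_i|+|B\cap Q_i|.
\]

\begin{lemma}[Splitting]\label{lem:split}
There is a $\kappa$ such that, for every $t\notin T_f$ and every generic $(A,B)$
with $n\ge\kappa$, some $\kappa$-splitter has load at most $1/4$.
\end{lemma}

\begin{proof}
For each $s\le r$, apply Lemma~\ref{lem:part} with $V=\R^{2s+1}$ and
$\gamma=1/(4r+4)$. For each resulting set $C$, put
\[
P_C=\{x:L_x\cap C\ne\emptyset\},\qquad Q_C=\{y:L_y\cap C\ne\emptyset\}.
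\]
The products $P_C\times Q_C$ contribute at most $1/4$ to the load. They cover every
$Z_s$, since $z\in P_C\times Q_C$ whenever $\pi_s(z)\in C$.

Decompose $\R^a$ into cells so that $X_1$ and every $P_C$ is a union of cells, and
let $X_0$ be the union of the cells that are not open. Do the same in $\R^b$. The
splitter consists of all the $P_C\times Q_C$, together with every product
$\tau\times\tau'$ of open cells that lies in no $P_C\times Q_C$.

It remains to show that each such $\tau\times\tau'$ is decided. It is disjoint from
every $P_C\times Q_C$, from $X_1\times\R^b$, and from $\R^a\times Y_1$. By
Lemma~\ref{lem:level}, $f-t$ has no zero on $(\tau\times\tau')\setminus E$. This
set is connected by (F3), so $f-t$ has constant sign on it. It is also dense in
$\tau\times\tau'$, and $f$ is continuous. So $\tau\times\tau'$ is decided.
\end{proof}

\begin{lemma}[Listing a Threshold Graph]\label{lem:cover}
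Let $(A,B)$ be generic, and let $t\notin T_f\cup f(A\times B)$. In $O(n^\sigma)$
expected time we can list pairs of sets $(A_i,B_i)$, of total size $O(n^\sigma)$,
such that $\bigcup_iA_i\times B_i=\{(x,y)\in A\times B:f(x,y)<t\}$.
\end{lemma}

\begin{proof}
Use brute force if $n$ is below a suitable constant. Otherwise, take $\kappa$ from
Lemma~\ref{lem:split}, and draw a constant number $M\ge\kappa$ of input points
uniformly at random.

Sets of complexity at most $\kappa$ have bounded VC dimension. So for $M$ large
enough, the following holds with probability at least $1/2$~\cite{VC}. The sampled
points are distinct, and for all $P,Q$ of complexity at most $\kappa$, the fraction
$(|A\cap P|+|B\cap Q|)/n$ is within $1/(8\kappa)$ of the same fraction for the
sample.

A sample of distinct points is generic, so it has a $\kappa$-splitter of load at
most $1/4$. Being such a splitter is a first-order condition on the coefficients of
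boundedly many polynomials. By (F1), we may choose these coefficients as fixed
semialgebraic functions of $t$ and the sample. We can then test in constant time
whether a product is decided, or whether an input point lies in one of the sets.

Compute all the $n_i$, and resample if some $n_i/n$ is not within $1/(8\kappa)$ of
its sample value. The function $u\mapsto u^\sigma$ is $2$-Lipschitz on $[0,1]$.
So after $O(n)$ expected time we have a splitter of load at most $1/2$ on $(A,B)$.

By Lemma~\ref{lem:gen}, only $O(1)$ input points are exceptional. For each of them,
list its neighbors directly. For each product on which $f\le t$, output
$(A\cap P_i,B\cap Q_i)$. This is correct because no input pair has $f=t$. Discard
the products on which $f\ge t$, and recurse on the undecided ones. The expected
time and the output size both satisfy
\[
T(n)\le cn+\sum_iT(n_i),\qquad\text{where }\sum_in_i^\sigma\le n^\sigma/2,
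\]
with both sums over the undecided products. Since $\sigma\ge1$, induction gives
$T(n)=O(n^\sigma)$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:alg}}
For every $\eps>0$, $\BP(f)$ can be solved exactly in $O(n^{2-1/(r+1)+\eps})$
expected time.
\end{reminder}

\begin{proof}
First suppose that the input is generic. Maintain the best pair found so far, with
value $v$. Apply Lemma~\ref{lem:cover} with $t=v-\delta$, for a sufficiently small
$\delta>0$. This gives the set $A'$ of red points that have a partner of value less
than $v$. If $A'$ is empty, stop. Otherwise choose a random $x\in A'$, find its
best partner by scanning $B$, and repeat with this pair. Each round at least halves
$|A'|$ in expectation. So the expected total time is $O(n^\sigma\log n)$.

For an arbitrary input we use symbolic perturbation~\cite{EM}. Add $\eta_i>0$ to
the $i$th input coordinate, for $i=1,\ldots,\nu$, and put $\delta=\eta_{\nu+1}$.
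Say that a property holds \emph{eventually} if
\[
\exists c_1>0\ \forall\eta_1\in(0,c_1)\ \ \exists c_2>0\ \forall\eta_2\in(0,c_2)\ \cdots
\]
it holds. A semialgebraic subset of $\R$ is a finite union of points and intervals.
So for each semialgebraic property, either it or its negation holds eventually.
Finitely many properties that hold eventually also do so simultaneously.

Each test of the algorithm is one of finitely many first-order formulas, applied to
$\delta$ and $O(1)$ perturbed coordinates. Its eventual outcome is a first-order
property of the corresponding unperturbed coordinates, since the quantifiers on the
other $\eta_i$ are vacuous. By (F1) it can be computed in constant time. We run the
algorithm with these outcomes.

There are real numbers $\eta_i$ that produce exactly this run. Choose them in order,
each small enough that every possible test has its eventual outcome, and so that
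each perturbed coordinate is transcendental over the earlier ones. We may also
require two further properties, which hold eventually. The first is that
$\delta$ is smaller than every gap between distinct numbers in
$T_f\cup f(A\times B)$, for the perturbed input. The second is that every best pair
of the perturbed input is a best pair of the original input, which follows from the
continuity of $f$. So the run is a correct run on a generic input, and its answer
is correct for the original one.
\end{proof}

The constants and formulas above are computable from $f$ and $\sigma$. Thus a
single algorithm handles every $f$, given a formula for its graph.

\subsection{Consequences}

To apply Theorem~\ref{thm:alg} we need to bound ranks. The rank at a regular point
is two less than the rank of the matrix
$\left(\begin{smallmatrix}0&f_y^{T}\\ f_x&f_{xy}\end{smallmatrix}\right)$.
So the regular points of rank $r(f)$ form an open set, and it suffices to bound the
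rank on a dense set.

\begin{reminder}{Theorem~\ref{thm:norms}}
For a semialgebraic norm $N$ of Hessian rank $r$, furthest pair and bichromatic
closest pair take $O(n^{2-1/(r+1)+\eps})$ expected time, and Weighted Min-IP in
dimension $r$ reduces to both. If $N=\max_{\xi\in\Xi}\ip\xi\cdot$, then
$r\le\dim\Xi$.
\end{reminder}

\begin{proof}
Take $f(x,y)=\pm N(x-y)$, and let $N$ be analytic near $z=x-y$, with Hessian $H$.
Then $f_{xy}=\mp H$, and $f_x^\perp=f_y^\perp=\nabla N(z)^\perp$. By homogeneity,
$Hz=0$ and $\nabla N(z)\cdot z=N(z)\ne0$. So restricting $H$ to $\nabla N(z)^\perp$
does not change its rank, and $r(f)=r$.

Now apply Theorems~\ref{thm:alg} and~\ref{thm:hard}. For uncolored furthest pair,
run the algorithm with $A=B$. The reduction in Section~\ref{sec:hard} puts the red
and blue points in arbitrarily small balls around two distinct points, so the
furthest pair of its output is bichromatic.

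Finally, a maximizing $\xi\in\Xi$ is a subgradient of $N$ at $z$. So $\nabla N$
takes values in $\Xi$, and its derivative has rank at most $\dim\Xi$.
\end{proof}

For the sup norm of polynomials, $\Xi=\{\pm(1,w,\ldots,w^{d-1}):w\in[0,1]\}$. For
the spectral norm, $\Xi=\{uv^T:|u|=|v|=1\}$. These give the ranks in the table.

\begin{reminder}{Theorem~\ref{thm:shapes}}
A closest red-blue pair among $n$ shapes in $\R^m$ can be found in
$O(n^{2-1/m+\eps})$ expected time.
\end{reminder}

\begin{proof}
Shapes of a given complexity form finitely many semialgebraic families, indexed by
their coefficient vectors. Hardt's triviality theorem~\cite{BCR} partitions the
index sets into finitely many pieces, over each of which the family is
semialgebraically homeomorphic to a product. The fibers are compact, so on each
piece the shape varies continuously in the Hausdorff metric. By (F2) we may
identify each piece with some $\R^a$, adding a dummy coordinate if $a=0$. All of
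this can be defined over $\Q$.

It therefore suffices to treat two continuous families $(S_x)_{x\in\R^a}$ and
$(S'_y)_{y\in\R^b}$. The new coordinates are semialgebraic functions of the input,
so the algorithm's tests still take constant time. The function
$f(x,y)=\dist(S_x,S'_y)$ is continuous and semialgebraic. We show that
$r(f)\le m-1$.

Partition $\{(x,p):p\in S_x\}$ into cells $\mathcal S_i$. By (F3), a dense set of
$x$ are regular values of every projection $\mathcal S_i\to\R^a$. Fix such an $x$.
Let $\mathcal N_i$ be the set of triples $(p,\omega,\xi)$ such that
$(x,p)\in\mathcal S_i$, $\omega\in\R^m$ is a unit vector, and
\[
\xi\cdot\dot x=\omega\cdot\dot p
\quad\text{for every vector $(\dot x,\dot p)$ tangent to $\mathcal S_i$ at $(x,p)$.}
\]
Taking $\dot x=0$ shows that $\omega$ is normal at $p$ to the fiber of
$\mathcal S_i$ over $x$. Every $\dot x$ occurs in some tangent vector, so $\xi$ is
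determined by $(p,\omega)$. The unit normal bundle of a submanifold of $\R^m$ has
dimension at most $m-1$. Hence $\dim\mathcal N_i\le m-1$.

Let $(x,y)$ be regular. Then $f(x,y)>0$, because $f\ge0$ and its gradient is
nonzero. Let $p\in S_x$ and $q\in S'_y$ realize the distance, with
$(x,p)\in\mathcal S_i$. On $\mathcal S_i$, the function
$(x',p')\mapsto|p'-q|-f(x',y)$ is nonnegative. It is zero and differentiable at
$(x,p)$, so its differential vanishes there. This says that
\[
\big(p,\ (p-q)/|p-q|,\ f_x(x,y)\big)\in\mathcal N_i.
\]
So at regular points, the map $y\mapsto f_x(x,y)$ takes values in a semialgebraic
set of dimension at most $m-1$. Its derivative $f_{xy}$ has rank at most $m-1$.
\end{proof}

For min-max definitions we need a standard fact about semialgebraic limits.

\begin{lemma}\label{lem:limit}
Let $\phi_\delta(p)$ be semialgebraic in $(p,\delta)$ and analytic in $p$ on an
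open box, for $0<\delta<\delta_0$. Suppose that $\phi_\delta\to\phi$ pointwise as
$\delta\to0$. Then on some smaller box, the first and second derivatives of
$\phi_\delta$ converge to those of $\phi$.
\end{lemma}

\begin{proof}
Let $\psi_\delta=\partial_i\phi_\delta$ and
$\chi_\delta=\psi_\delta/\sqrt{1+\psi_\delta^2}$. The bounded semialgebraic family
$\chi_\delta$ has a pointwise limit $\chi$. Let $\mu(p,\eta)$ be the largest
$\delta'\le\delta_0$ such that $|\chi_\delta(p)-\chi(p)|\le\eta$ for all
$\delta<\delta'$. This function is positive and semialgebraic, so it is continuous
on $O\times(0,\eta_0)$ for some box $O$ and some $\eta_0>0$. Thus
$\chi_\delta\to\chi$ uniformly on a smaller box.

Shrink the box again so that either $\chi\equiv\pm1$, or $|\chi|$ is bounded away
from $1$. In the first case $\psi_\delta\to\pm\infty$ uniformly, which contradicts
the convergence of $\phi_\delta$ by the mean value theorem. So $\psi_\delta$
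converges uniformly, and its limit is $\partial_i\phi$. Repeat for each $i$, and
then for the families $\partial_i\phi_\delta$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:minmax}}
If $f$ is obtained from $\Gamma(\alpha(x,w),y,w)$, with $\alpha\in\R^j$, by $\ell$
minimizations and maximizations over $[0,1]$, then $r(f)\le2^\ell(j+4)-4$.
\end{reminder}

\begin{proof}
For a continuous semialgebraic function $g(x,y,w)$, let $\rho(g)$ be the largest
rank of the full matrix $g_{xy}$ at a point where $g$ is analytic. Clearly
$r(f)\le\rho(f)$.

First let $g=\Gamma(\alpha(x,w),y,w)$. On a dense open set, $g$ and $\alpha$ are
analytic and $\alpha_x$ has locally constant rank. The function $g(\cdot,y,w)$ is
constant on the fibers of $\alpha(\cdot,w)$. So $g_x\cdot u=0$ for
$u\in\ker\alpha_x$, and differentiating in $y$ gives $g_{xy}(u,\cdot)=0$. Hence
$\rho(g)\le j$.

It now suffices to show that one minimization at most doubles $\rho+4$. The case of
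a maximization is symmetric. Let $\bar g(p)=\min_{z\in[0,1]}g(p,z)$, where $p$
consists of $x$, $y$ and the remaining variables. This function is continuous and
semialgebraic. Take a box on which $\bar g_{xy}$ has rank $\rho(\bar g)$. By (F1)
and (F2), we can shrink it so that some minimizer $h(p)$ is analytic, with
$h\equiv0$, $h\equiv1$ or $0<h<1$.

The function $g$ is analytic outside a lower-dimensional semialgebraic set, which
has finite fibers over almost all $p$. So after shrinking again, $g$ is analytic at
each point $(p,h(p)\pm\delta)$ with $0<\delta<\delta_0$ that lies in its domain.
Put
\[
g^\pm_\delta(p)=g(p,h(p)\pm\delta),\qquad c^\pm=g_z(p,h(p)\pm\delta).
\]
The chain rule gives
\[
(g^\pm_\delta)_{xy}-c^\pm h_{xy}=g_{xy}+g_{xz}h_y^{T}+h_x(g_{yz}+g_{zz}h_y)^{T},
\]
and the right side has rank at most $\rho(g)+2$. By Lemma~\ref{lem:limit}, we can
fix $p$ so that $(g^\pm_\delta)_{xy}\to\bar g_{xy}$ at $p$. Rank cannot increase in
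a limit.

If $h\equiv0$ or $h\equiv1$, then $h_{xy}=0$, and the available sign gives
$\rho(\bar g)\le\rho(g)+2$. Otherwise $g(p,\cdot)$ is monotone on each side of its
minimizer, close to it, so $c^-\le0\le c^+$ for small $\delta$. Some convex
combination of $c^-$ and $c^+$ is then zero. The same combination of
$(g^-_\delta)_{xy}$ and $(g^+_\delta)_{xy}$ has rank at most $2\rho(g)+4$, and it
tends to $\bar g_{xy}$. Hence $\rho(\bar g)+4\le2(\rho(g)+4)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:match}]
As in the proof of Theorem~\ref{thm:shapes}, we may assume that the shapes come
from two continuous families. They lie in the unit ball, so it is enough to
consider rigid motions $R$ whose translation lies in $[-4,4]^m$. These motions are
the image of a cube of dimension $O(m^2)$ under a continuous semialgebraic map,
obtained from products of plane rotations. For a large enough fixed cube
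$W\subset\R^m$, the function to be minimized is
\[
f(x,y)=\min_R\ \max_{p\in W}\ \big|\dist(p,S_x)-\dist(p,RS'_y)\big|.
\]
Theorem~\ref{thm:minmax} applies with $j=1$ and $\ell=O(m^2)$, and the result
follows from Theorem~\ref{thm:alg}.
\end{proof}

\section{Hardness of Unbounded Rank}\label{sec:hard}

The reduction places all points very close to one regular point, where $f$ agrees
with its second-order expansion up to a negligible error.

\begin{reminder}{Theorem~\ref{thm:hard}}
Weighted Min-IP in dimension $r(f)$ with $L$-bit entries reduces in
$n\cdot\poly(L)$ time to $\BP(f)$ on $n$ points with $O(L)$-bit rational
coordinates.
\end{reminder}

\begin{proof}
The case $r=r(f)=0$ is trivial, so let $r\ge1$. The regular points of rank $r$ form
a nonempty open set. Choose a rational point $(x_0,y_0)$ in it, and evaluate all
derivatives there. They are algebraic numbers. Choose linear maps
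$P:\R^r\to f_x^\perp$ and $Q:\R^r\to f_y^\perp$, and vectors $e$ and $e'$, all with
algebraic entries, such that
\[
f_{xy}(Pp,Qq)=\ip pq,\qquad f_x\cdot e=1,\qquad f_y\cdot e'=1.
\]
For a small $\lambda>0$, map the red pair $(p,u)$ and the blue pair $(q,v)$ to
\begin{align*}
x&=x_0+\lambda Pp+\lambda^2\big(u-\tfrac12f_{xx}(Pp,Pp)\big)e,\\
y&=y_0+\lambda Qq+\lambda^2\big(v-\tfrac12f_{yy}(Qq,Qq)\big)e'.
\end{align*}
Suppose that all entries have absolute value at most $M\ge1$, and that $\lambda M$
is below a small constant. The terms in $e$ and $e'$ cancel the pure second-order
terms in Taylor's formula, which leaves
\begin{equation}\label{eq:taylor}
f(x,y)=f(x_0,y_0)+\lambda^2\big(u+v+\ip pq\big)+O(\lambda^3M^3).
\end{equation}
Take $M=2^L$ and $\lambda=1/(cM^3)$ for a large constant $c$. Round each coordinate
to a dyadic rational within $\lambda^3$, which needs $O(L)$ bits. The total error
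in~\eqref{eq:taylor} is then less than $\lambda^2/2$. Since $u+v+\ip pq$ is an
integer, every pair that minimizes $f$ also minimizes it.
\end{proof}

The rank, the point $(x_0,y_0)$ and the constants in this proof can all be computed
from $f$ by quantifier elimination. For the dichotomy we use the following result.
Here Hopcroft's problem is to detect an orthogonal pair among $n$ integer vectors.

\begin{theorem}[Saha, Xu and Ye~\cite{SXY}]\label{thm:sxy}
Let $d(n)\to\infty$ be computable in $n^{o(1)}$ time. Under OVC, Hopcroft's problem
in dimension $d(n)$ with $O(\log n)$-bit entries requires $n^{2-o(1)}$ time.
\end{theorem}

\begin{reminder}{Corollary~\ref{cor:dich}}
Under OVC, a computable family is uniformly subquadratic if and only if its ranks
are bounded.
\end{reminder}

\begin{proof}
If the ranks are bounded, use Theorem~\ref{thm:alg} and the remark after its proof.

Suppose instead that the ranks are unbounded and that the family is uniformly
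subquadratic, with $\delta\le1$. Given $d$, search for a $k$ with $r(f_k)\ge d^2$.
We use the identity $\ip{p\otimes p}{q\otimes q}=\ip pq^2$, as Williams
does~\cite{W}. It reduces Hopcroft's problem in dimension $d$ to Weighted Min-IP in
dimension $d^2$. By Theorem~\ref{thm:hard}, Hopcroft's problem can therefore be
solved in time $G(d)\,n^{2-\delta}L^{G(d)}$, for a computable function $G$.

Let $d(n)$ be the largest $d$ such that a fixed program for $G$ writes
$G(1),\ldots,G(d)$ in unary within $\log\log n$ steps. Then $d(n)\to\infty$, and
for $L=O(\log n)$ the running time is $n^{2-\delta+o(1)}$. This contradicts
Theorem~\ref{thm:sxy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zar}]
Given a threshold graph, first decrease $t$ slightly and then perturb the points by
a much smaller amount. We can do this so that the graph is unchanged and
Lemma~\ref{lem:cover} applies. If the graph has no $K_{u,u}$, then each listed pair
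has $\min(|A_i|,|B_i|)<u$. So it covers at most $u(|A_i|+|B_i|)$ edges, which
proves the upper bound.

For the lower bound we may assume that $r$ is large. For odd $d>3$ and $\eps>0$,
Brass and Knauer~\cite{BK} construct $n$ points and $n$ hyperplanes in $\R^d$ with
$\Omega(n^{2-4/(d+3)-\eps})$ incidences and no $K_{u,u}$, where $u=u(d,\eps)$. Take
the largest odd $d$ with $(d+1)^2\le r$. In homogeneous coordinates, incidence
means $\ip{p\otimes p}{q\otimes q}=0$, and this inner product is positive for all
other pairs. Equation~\eqref{eq:taylor} holds for real vectors as well. With zero
weights and $\lambda$ small enough, it realizes the incidence graph as a threshold
graph of $f$.
\end{proof}

\section{Conclusion}

Under OVC, a family of continuous semialgebraic pair problems is forced towards
quadratic time exactly when its curvature rank is unbounded. The Euclidean problems
studied in~\cite{W,Chen,SXY} are thus the only obstruction. Every family of
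unbounded rank contains them in every dimension, and every other family has a
common subquadratic exponent. Several questions remain.

\begin{enumerate}
\item Can the exponent $2-1/(r+1)$ be lowered to $2-2/(r+2)$? That is the classical
exponent for Hopcroft's problem on points and hyperplanes in $\R^{r+1}$, which has
rank $r$.

\item Can the pairs with $f(x,y)<t$ be counted exactly with an exponent that
depends only on $r$? The products listed by Lemma~\ref{lem:cover} may overlap.

\item Does Theorem~\ref{thm:alg} extend to functions built from exponentials? We
used algebraicity both to name the products in Lemma~\ref{lem:level} and to
partition the lifts.

\item Is there a similar classification for uncolored problems? Our reduction
places points of the same color very close together. This is harmless for furthest
pair but fatal for closest pair, which is nearly linear in every fixed dimension.
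\end{enumerate}

\end{document}
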